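\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\title{Exchange Matrices of Bounded Mutation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An exchange matrix is a real square matrix that stays sign-skew-symmetric under all sequences of mutations. It is called bounded if the entries occurring in its mutation class are bounded. For integer matrices this is the same as being mutation-finite. The mutation-finite skew-symmetrizable matrices were classified by Felikson, Shapiro and Tumarkin over the integers and by Felikson and Tumarkin over the reals. Casals and Ke found the bounded skew-symmetric matrices of size $3$. In this paper we classify the bounded exchange matrices of every size $n$. They are all skew-symmetrizable. A connected one with $n\geq3$ is either mutation-finite, or it has rank $2$ and an explicit quadratic form attached to it is positive semidefinite. The second alternative gives a family of dimension $2n-3$ for each $n$. We also determine the closure of every infinite bounded mutation class of connected skew-symmetric matrices, and the exact supremum of its entries.
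\end{abstract}

\maketitle
Matrix mutation is the rule on which Fomin and Zelevinsky built the theory of cluster algebras \cite{FZ1,FZ2}. It makes sense for real matrices, and we will determine when it keeps the entries bounded.

A real $n\times n$ matrix $B=(b_{ij})$ is {\em sign-skew-symmetric} if $b_{ij}$ and $-b_{ji}$ have the same sign ($+$, $-$ or $0$) for all $i,j$. With $[z]_+=\max\{z,0\}$, its {\em mutation} $\mu_kB=(b'_{ij})$ is defined by
$$
b'_{ij}=\begin{cases}
-b_{ij} & \text{if $k\in\{i,j\}$,}\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ & \text{otherwise.}
\end{cases}
$$
We call $B$ an {\em exchange matrix} if it is totally sign-skew-symmetric, that is, if it remains sign-skew-symmetric after every sequence of mutations. For integer matrices this is the generality in which cluster algebras are defined in \cite{FZ1}. The graph of $B$ has vertices $1,\dots,n$ and an arrow $i\to j$ whenever $b_{ij}>0$. The {\em weight} between $i$ and $j$ is $\sqrt{-b_{ij}b_{ji}}$. We say that $B$ is {\em connected} if its graph is.

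The {\em mutation class} $[B]$ consists of all matrices obtained from $B$ by mutations and relabelings of the vertices. We say that $B$ is {\em mutation-finite} if $[B]$ is finite, {\em bounded} if $[B]$ is a bounded set of matrices, and {\em $2$-bounded} if all weights occurring in $[B]$ are at most $2$.

The following standard facts will be used freely. The map $\mu_k$ is a continuous involution and preserves connected components. It commutes with restriction to a principal submatrix containing $k$, and with conjugation by a positive diagonal matrix. Moreover $\mu_kB=EBF$, where $E$ and $F$ agree with the identity matrix except for the entries
$$
e_{kk}=f_{kk}=-1,\qquad e_{ik}=[b_{ik}]_+,\qquad f_{ki}=[-b_{ki}]_+\qquad(i\neq k)
$$
(see \cite{BFZ}). So mutation preserves the rank. If $B$ is skew-symmetric, then $F=E^T$, and mutation changes the sign of the Pfaffian.

A matrix $B$ is {\em skew-symmetrizable} if conjugation by a positive diagonal matrix turns it into a skew-symmetric matrix $S(B)$. In that case $B$ is an exchange matrix with the same weights as $S(B)$, and it is bounded or mutation-finite exactly when $S(B)$ is.

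\begin{example}
The path $1\to2\to3$ with weights $1,1$ defines a mutation-finite skew-symmetric matrix, of type ${\bf A}_3$. With weights $1,\frac12$ the mutation class is bounded but infinite. Small weights do not guarantee boundedness. By Theorem~\ref{main} below, a path on four vertices with all weights $\frac1{1000}$ is unbounded, while a star with $100$ arrows of weight $\frac15$ is bounded.
\end{example}

\begin{convention}
The {\em rank} of $B$ always means its rank as a matrix, and not the number of vertices. A weight is called {\em aperiodic} if it equals $2\cos\theta$ with $0<\theta<\pi/2$ and $\theta/\pi\notin\Q$. All but countably many numbers in $[0,2]$ are aperiodic.
\end{convention}

\section{Known bounded exchange matrices}
A matrix is bounded if and only if its connected components are, so we only discuss connected matrices.

\subsection{Matrices of size at most 2}
Here mutation only changes signs. Every sign-skew-symmetric matrix of size at most $2$ is skew-symmetrizable and mutation-finite.

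\subsection{Integer matrices}
Triangulated surfaces give mutation-finite skew-symmetric matrices \cite{FST}. Derksen and Owen \cite{DO} added the classes ${\bf X}_6$ and ${\bf X}_7$ to the nine exceptional classes of type ${\bf E}$, and asked whether the resulting list is complete for $n\geq3$. Felikson, Shapiro and Tumarkin proved that it is \cite{FeST1}, and went on to classify the mutation-finite skew-symmetrizable integer matrices \cite{FeST2}. Without assuming skew-symmetrizability, Fomin and Zelevinsky showed that an integer exchange matrix is skew-symmetrizable if $|b_{ij}b_{ji}|\leq3$ throughout its mutation class \cite[Proposition 7.2]{FZ2}.

\subsection{Mutation-finite real matrices}\label{finite}
Felikson and Tumarkin classified the mutation-finite real skew-symmetric matrices \cite[Theorem 6.11]{FT1}, \cite[Theorem A]{FT2}. For $n\geq4$, a connected one that is not an integer matrix comes from a triangulated orbifold, or lies in one of finitely many classes of types ${\bf F}$ and ${\bf H}$, or in one of three series of classes with $n=4$. In particular there are only finitely many for each $n\geq5$. Recently Akagi and Yurikusa \cite{AY} showed that finite Coxeter type is characterized by all weights in the mutation class having the form $2\cos(\pi/m)$ with $m\geq2$ an integer.

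\subsection{Bounded real matrices of size 3}
The {\em Markov constant} \cite{BBH} of a skew-symmetric $3\times3$ matrix with weights $p\geq q\geq r$ is $C=p^2+q^2+r^2\mp pqr$, with the minus sign if the graph is an oriented triangle and the plus sign otherwise. Casals and Ke \cite{CK} proved that a connected such matrix is bounded if and only if $p\leq2$ and $C\leq4$, and that all weights in its class are then at most $\sqrt C$.

\subsection{Summary}
To our knowledge, the results above are all that was known about the following question.
\begin{problem}
Which exchange matrices are bounded? In particular, what happens for infinite mutation classes with $n\geq4$, and for matrices that are not assumed to be skew-symmetrizable?
\end{problem}
The answer involves one new family.

\begin{definition}\label{defplanar}
A skew-symmetric matrix $B$ is {\em planar} if $\rk B\leq2$, or equivalently if $b_{ij}=\det(v_i,v_j)$ for some $v_1,\dots,v_n\in\R^2$. Write $v_i=r_i(\cos\alpha_i,\sin\alpha_i)$ with $r_i\geq0$ and all $\alpha_i$ in a closed interval of length $2\pi$. Choose a total order $\prec$ on the vertices along which $\alpha_i$ weakly increases, and put
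$$
q_B(x)=\sum_ix_i^2-\sum_{i\prec j}b_{ij}x_ix_j,\qquad M(B)=4-2^{2-n}\det A(B),
$$
where $A(B)$ is the Hessian matrix of $q_B$. We call $B$ {\em semipositive} if $q_B$ is positive semidefinite.
\end{definition}
Up to sign changes of the variables, $q_B$ does not depend on the choices. Indeed, for $B\neq0$ the vectors are unique up to ${\rm SL}_2(\R)$, which preserves the cyclic order of directions. Moving the first vertex $i$ to the last place replaces $x_i$ by $-x_i$, and exchanging consecutive vertices with $b_{ij}=0$ has no effect. For $n=3$ every skew-symmetric matrix is planar, and expanding the determinant gives $M(B)=C$.

\begin{theorem}\label{main}
For a connected $n\times n$ exchange matrix $B$ with $n\geq3$, the following are equivalent:
\begin{enumerate}
\item $B$ is bounded;
\item $B$ is $2$-bounded;
\item $B$ is skew-symmetrizable, and $S(B)$ is mutation-finite or is a semipositive planar matrix.
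\end{enumerate}
\end{theorem}

\begin{theorem}\label{closure}
Let $B$ be a connected semipositive planar matrix whose mutation class is infinite. Then the closure of $[B]$ is the set of all semipositive planar matrices $B'$ of the same size with
$$
M(B')=M(B)\quad\text{and}\quad\rk A(B')\leq\rk A(B).
$$
The supremum of the weights occurring in $[B]$ is exactly $\sqrt{M(B)}$.
\end{theorem}
The proofs do not use the classifications of mutation-finite matrices. These only serve to make the first alternative in (3) explicit.

\section{New matrices of bounded mutation type}
The matrix $A(B)$ is a quasi-Cartan companion in the sense of \cite{BGZ,Se}. Part (a) of the next lemma is the planar case of the way companions change under mutation; see \cite{BGZ}, and \cite{FN} for the role of cyclic orders. By the formula $\mu_kB=EBE^T$, mutation acts on the vectors by
\begin{equation}\label{vectors}
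v_k\mapsto-v_k,\qquad v_i\mapsto v_i+[b_{ik}]_+v_k\quad(i\neq k).
\end{equation}
Note that a planar matrix with $n\geq2$ is connected if and only if the $v_i$ are all nonzero and span $\R^2$.

\begin{lemma}\label{planar}
Let $B$ be planar. The following hold for suitable choices of the orders.
\begin{enumerate}
\item[(a)] The form $q_{\mu_kB}$ is obtained from $q_B$ by a substitution $x_k\mapsto s-x_k$, where $s$ is a linear form in the other variables.
\item[(b)] Suppose $v_i=u\cos\gamma$ and $v_j=u\sin\gamma$ with $i\neq j$ and $0\leq\gamma\leq\pi/2$. Let $\overline B$ be obtained by replacing $v_i,v_j$ with the single vector $u$. Then $q_B$ is obtained from $q_{\overline B}+z^2$ by an orthogonal substitution. If $B$ is bounded, so is $\overline B$.
\item[(c)] If planar matrices $B_\nu$ converge to $B$, then $q_{B_\nu}\to q_B$ along a subsequence.
\end{enumerate}
\end{lemma}
\begin{proof}
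(a) We may assume $v_k\neq0$. Start the order at the direction of $-v_k$, in such a way that $i\prec k$ exactly when $b_{ik}>0$. The vectors $v_i$ with $i\prec k$ lie in an open half plane, and (\ref{vectors}) applies to them a shear that preserves this half plane and their order. So an order for $\mu_kB$ is obtained by moving $k$ to the first place. Put $s=\sum_{i\prec k}b_{ik}x_i$ and $t=\sum_{j\succ k}b_{kj}x_j$. Then
$$
q_B=x_k(x_k-s-t)+q_0,\qquad q_{\mu_kB}=x_k^2-sx_k+tx_k-st+q_0,
$$
where $q_0$ does not involve $x_k$. Replacing $x_k$ by $s-x_k$ in the first expression gives the second.

(b) Make $i$ and $j$ consecutive. Take $x_i\cos\gamma+x_j\sin\gamma$ as the variable of $u$, and $z=x_i\sin\gamma-x_j\cos\gamma$. For the last statement, (\ref{vectors}) shows that every sequence of mutations of $\overline B$ lifts to $B$, with mutation at $u$ lifting to $\mu_i\mu_j$.

(c) This is clear if $B=0$. Otherwise say $b_{12}\neq0$. The vectors $v_i=(-b_{2i}/b_{12},\,b_{1i})$ represent $B$, and the same formula gives vectors for $B_\nu$ that converge to them. Pass to a subsequence on which the order is constant and the angles converge.
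\end{proof}

\begin{proposition}\label{sufficient}
Let $B$ be semipositive planar. Every $B'$ in the closure of $[B]$ is semipositive planar, with $M(B')=M(B)$, $\rk A(B')\leq\rk A(B)$, and
$$
(b'_{ij})^2\leq M(B)\leq4\quad\text{for all $i,j$.}
$$
In particular $B$ is bounded.
\end{proposition}
\begin{proof}
The first assertions follow from Lemma~\ref{planar}(a),(c). Fischer's inequality for the positive semidefinite matrix $A(B')$ gives $0\leq\det A(B')\leq2^{n-2}(4-(b'_{ij})^2)$.
\end{proof}

\begin{example}
The skew-symmetric matrices of rank $2$ form a manifold of dimension $2n-3$, and all those with sufficiently small entries are semipositive. A star whose arrows point to the center and have weights $w_1,\dots,w_{n-1}$ is planar with $M=\sum w_i^2$. It is semipositive exactly when $M\leq4$.
\end{example}
Mutation acts on the shears $u\mapsto u+\det(u,v_i)v_i$, taken in cyclic order, by braid moves. In this sense the new family is an analogue of the compact components of character varieties found by Deroin and Tholozan \cite{DT}, and Theorem~\ref{closure} is an analogue of the density theorem of \cite{BFM}. We will not use this connection.

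\section{Mutations at two vertices}
Let $B$ be an exchange matrix with $b_{12}>0$. After conjugating by a positive diagonal matrix we have $b_{12}=-b_{21}=a$. Let $\sigma$ be $\mu_1$ followed by the exchange of the labels $1$ and $2$. This map is invertible and does not change $b_{12}$ or $b_{21}$. Fix $j\geq3$, and for $k\in\Z$ put
$$
u_k=-(\sigma^kB)_{1j},\qquad \tilde u_k=(\sigma^kB)_{j1}.
$$
The mutation formula gives $(\sigma^kB)_{2j}=u_{k-1}$ and $(\sigma^kB)_{j2}=-\tilde u_{k-1}$, and shows that both sequences satisfy
\begin{equation}\label{rec}
u_{k+1}+u_{k-1}=a[u_k]_+.
\end{equation}
The numbers $u_k$ and $\tilde u_k$ have the same sign, and $u_k\tilde u_k$ is the square of a weight in $[B]$. The dynamics of (\ref{rec}) has been studied in \cite{LR,MO}. We derive what we need; the convexity argument in the next proof also appears in \cite{AY}.

\begin{lemma}\label{large}
Suppose that $j$ is adjacent to $1$ or $2$. If $a>2$, then $B$ is unbounded. If $a=2$ and $B$ is $2$-bounded, then $u$ and $\tilde u$ are positive constant sequences.
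\end{lemma}
\begin{proof}
For $a\geq2$ we have $u_{k+1}-2u_k+u_{k-1}=(a-2)[u_k]_++2[-u_k]_+\geq0$. So the nonzero sequence $u$ is convex. Either it tends to $+\infty$ in one direction, or it is constant, in which case $a=2$ and $u_k>0$. This proves the first claim.

Let $a=2$ and suppose that $u$ tends to $+\infty$ along a half line. Far along this half line $\tilde u$ is positive, hence affine by (\ref{rec}), hence bounded away from $0$. Then $u_k\tilde u_k$ is unbounded, a contradiction. The same argument applies with $u$ and $\tilde u$ exchanged.
\end{proof}

\begin{corollary}\label{two}
A connected bounded exchange matrix with $n\geq3$ is $2$-bounded.
\end{corollary}

Now let $a=2\cos\theta$ with $0<\theta<\pi/2$. Put $L=\pi+2\theta$, and let $h$ be the continuous $L$-periodic function with $h(\psi)=\sin\psi$ on $[-\theta,\pi+\theta]$. Then
$$
h(\psi+\theta)+h(\psi-\theta)=a[h(\psi)]_+.
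$$
On $[0,\pi]$ this is the addition formula. On $[-\theta,0]$ and $[\pi,\pi+\theta]$ both sides vanish, because the two terms on the left are opposite. Define $\Phi(\rho,\psi)=\rho\,(-h(\psi),h(\psi-\theta))$. For $-\theta<\psi\leq\pi+\theta$ we have
\begin{equation}\label{Phi}
\Phi(\rho,\psi)=\rho\,\bigl(-\sin\psi,\ \sin(\psi-\theta)-\chi a\sin\psi\bigr),
\end{equation}
where $\chi=1$ if $\psi<0$ and $\chi=0$ otherwise. Thus $\Phi(1,\cdot)$ consists of two arcs of ellipses centered at the origin. It winds once clockwise around the origin and crosses the axes at $\psi=0,\theta,\pi,\pi+\theta$. So $(\rho,\psi)$, with $\psi$ taken modulo $L$, is a system of polar coordinates on $\R^2$. For $\rho>0$, the condition $\chi=1$ describes the open quadrant
$$
P=\{(x,y):x>0>y\}.
$$
It follows that every solution of (\ref{rec}) has the form
\begin{equation}\label{solution}
u_k=\rho\,h(\psi+k\theta),\qquad\rho\geq0.
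\end{equation}

\begin{definition}\label{defflow}
Let $B$ be skew-symmetric with $0<b_{12}=a<2$. For $j,l\geq3$ write
$$
p_j=(b_{1j},b_{2j})=\Phi(\rho_j,\psi_j),\qquad \Pf_{jl}=ab_{jl}-\det(p_j,p_l).
$$
The number $\Pf_{jl}$ is the Pfaffian of the submatrix on $1,2,j,l$. For $t\in\R$, let $B(t)$ be the skew-symmetric matrix with the same $a$ and the same $\Pf_{jl}$ as $B$, and with $p_j$ replaced by $\Phi(\rho_j,\psi_j+t)$. We call this the {\em flow} of the pair $(1,2)$. Any ordered pair $(i,j)$ with $0<b_{ij}<2$ has a flow, defined in the same way.
\end{definition}
The matrix $B(t)$ depends continuously on $(B,t)$, and $B(s)(t)=B(s+t)$. Since $(\Pf_{jl}/a)$ is the Schur complement of the upper left $2\times2$ block, $B$ is planar if and only if all $\Pf_{jl}$ vanish. So the flow preserves planarity.

\begin{lemma}\label{flow}
The flow of $(1,2)$ has the following properties.
\begin{enumerate}
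\item[(a)] If $a$ is aperiodic, then every $B(t)$ is a limit of matrices $\sigma^kB$.
\item[(b)] Let $\chi_j=1$ if $p_j\in P$ and $\chi_j=0$ otherwise. On any time interval on which $\chi_j$ and $\chi_l$ are constant, so is
$$
b_{jl}+(\chi_j-\chi_l)\,b_{1j}b_{1l}.
$$
\item[(c)] Let $B_\nu$ be a sequence with $a\to0$ and $p_j\to p$. Then the vector $p_j$ of $B_\nu(t)$ converges to $R_tp$, locally uniformly in $t$. Here $R_t$ is the clockwise rotation by $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $\mu_1$ and the exchange of labels change the sign of $\Pf_{jl}$. With (\ref{solution}) this gives $\sigma B=B(\theta)$. The flow has period $L$, and $\theta/L$ is irrational.

(b) Represent the angles in $(-\theta,\pi+\theta]$. By (\ref{Phi}),
$$
\det(p_j,p_l)=\rho_j\rho_l\sin\theta\,\sin(\psi_j-\psi_l)+a(\chi_l-\chi_j)\,b_{1j}b_{1l}.
$$
A representative jumps only when the vector enters $P$, so the first term is constant on the interval. Now use that $ab_{jl}-\det(p_j,p_l)$ is constant.

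(c) As $\theta\to\pi/2$, the curve $\Phi(1,\psi)$ converges to $(-\sin\psi,-\cos\psi)$, locally uniformly in $\psi$.
\end{proof}
For $n=4$, the vector field of this flow agrees up to a scalar with a derivation that Chelnokov \cite{Ch} used to find the piecewise polynomial mutation invariants.

\begin{lemma}\label{field}
If $B$ is $2$-bounded and no weight in $[B]$ is aperiodic, then only finitely many weights occur in $[B]$.
\end{lemma}
\begin{proof}
All entries in $[B]$ lie in the field generated by the entries of $B$. The algebraic numbers in a finitely generated field have bounded degree. On the other hand, for coprime $m,d$ with $d\geq3$, the number $4\cos^2(\pi m/d)$ has degree $\varphi(d)/2$, where $\varphi$ is Euler's function.
\end{proof}

\section{Bounded matrices are skew-symmetrizable}
\begin{lemma}\label{three}
Let $B$ be a connected $2$-bounded $3\times3$ exchange matrix. Then some weight in $[B]$ is $0$, $2$ or aperiodic. Moreover $\det B=0$.
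\end{lemma}
\begin{proof}
Suppose the first claim fails. Then every weight in $[B]$ is $2\cos(\pi m/d)$ for a reduced fraction $0<m/d<1/2$. By Lemma~\ref{field} there is a largest denominator $d$, and all weights lie in the interval
\begin{equation}\label{interval}
\bigl[\,2\sin\tfrac{\pi}{2d},\ 2\cos\tfrac{\pi}{d}\,\bigr].
\end{equation}
We may assume $b_{12}=-b_{21}=2\cos\theta$, where $\theta=\pi m/d$ has this denominator. For $j=3$ write $u_k=\rho h(\psi+k\theta)$ and $\tilde u_k=\tilde\rho h(\tilde\psi+k\theta)$. We have $\Z\theta+\Z L=\Z\frac\pi d$, and no $u_k$ vanishes. After applying a power of $\sigma$ we may therefore assume $0<\psi<\pi/d$. Then $h(\psi)>0>h(\psi-\pi/d)$. The same inequalities hold for $\tilde\psi$, so $0<\tilde\psi<\pi/d$ modulo $L$. Hence the following numbers are squares of weights in $[B]$, for $0\leq l<d$:
$$
\rho\tilde\rho\,\sin\bigl(\psi+\tfrac{l\pi}d\bigr)\sin\bigl(\tilde\psi+\tfrac{l\pi}d\bigr)
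=\rho\tilde\rho\,\Bigl(\sin^2\bigl(\tfrac{\psi+\tilde\psi}2+\tfrac{l\pi}d\bigr)-e\Bigr),\qquad e=\sin^2\tfrac{\psi-\tilde\psi}2.
$$
They are all positive. Among $d$ equally spaced points modulo $\pi$, one is within $\pi/2d$ of $0$ and one is within $\pi/2d$ of $\pi/2$. So the smallest of these numbers divided by the largest is at most
$$
\frac{\sin^2(\pi/2d)-e}{\cos^2(\pi/2d)-e}\leq\frac{\sin^2(\pi/2d)}{\cos^2(\pi/2d)}<\frac{\sin^2(\pi/2d)}{\cos^2(\pi/d)}.
$$
This contradicts (\ref{interval}).

Since the rank is invariant, we may now assume that the weight $a$ between $1$ and $2$ is $0$, $2$ or aperiodic, and that $b_{12}=-b_{21}=a$. We have
$$
\det B=b_{12}b_{23}b_{31}+b_{13}b_{32}b_{21}.
$$
This vanishes if $a=0$. For $a>0$ it equals $a(u_{-1}\tilde u_0-u_0\tilde u_{-1})$, so it suffices to show that $u$ and $\tilde u$ are proportional. For $a=2$ this is Lemma~\ref{large}. For aperiodic $a$, the numbers $h(\psi+t)$ and $h(\tilde\psi+t)$ have the same sign for a dense set of $t$. This forces $\psi\equiv\tilde\psi\pmod L$.
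\end{proof}

The passage from triangles to longer cycles follows the method of \cite[\S7]{FZ2}.
\begin{proposition}\label{symm}
Every $2$-bounded exchange matrix is skew-symmetrizable.
\end{proposition}
\begin{proof}
To a cycle $i_1,\dots,i_l,i_{l+1}=i_1$ in the underlying undirected graph, attach the ratio $\prod_s|b_{i_si_{s+1}}/b_{i_{s+1}i_s}|$. A sign-skew-symmetric matrix is skew-symmetrizable if and only if all these ratios are $1$. Suppose that some $2$-bounded exchange matrix has a cycle with ratio different from $1$, and choose the matrix and the cycle so that $l$ is minimal. The cycle has no chord, since a chord would split it into two shorter cycles whose ratios multiply to the given one. Restrict the matrix to the vertices of the cycle. By Lemma~\ref{three} we have $l\geq4$.

We may assume that the cycle contains a path $i\to k\to j$. For otherwise every vertex is a sink or a source, and one mutation creates such a path without changing the ratio. In $\mu_kB$ we have $b'_{ij}=b_{ik}b_{kj}$ and $b'_{ji}=-b_{jk}b_{ki}$, and the other entries outside row and column $k$ are unchanged. Omitting $k$ gives a cycle of length $l-1$ with the same ratio, a contradiction.
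\end{proof}

\begin{example}
The bound $2$ in Proposition~\ref{symm} cannot be raised. For $\lambda>4$, the polynomial $T^2-\lambda^2T+\lambda^3$ has two distinct roots $s,s'$, both larger than $\lambda$. Consider the oriented triangles with all weights $\sqrt\lambda$ for which the entries along the arrows have product $s$. The entries against the arrows then have product $-s'$. If $1\to2\to3\to1$, then $\mu_2$ gives
$$
b'_{13}=(s-\lambda)/b_{31}>0,\qquad b'_{31}=(s'-\lambda)/b_{13}<0.
$$
Since $(s-\lambda)(s'-\lambda)=\lambda^2$ and $(s-\lambda)s'=\lambda s$, the result is a triangle of the same kind. So these are exchange matrices, all weights in their classes equal $\sqrt\lambda$, and they are not skew-symmetrizable.
\end{example}

\section{Bounded skew-symmetric matrices}
The next proposition is the main step. At a matrix with $b_{12}=0$ there are two limiting flows, one from $b_{12}>0$ and one from $b_{12}<0$. Going forward with one and back with the other adds a nonzero constant to a single entry, and this can be repeated.

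\begin{proposition}\label{rank}
Let $B$ be a connected $2$-bounded skew-symmetric matrix. If some weight of $B$ is aperiodic, then $B$ is planar.
\end{proposition}
\begin{proof}
Suppose that $B$ is not planar, and let the weight between $1$ and $3$ be aperiodic.

{\bf Step 1: reduction to $n=4$.} Call a vertex $j\neq1,3$ {\em near} if it is adjacent to $1$ or $3$. We claim that there are $j,l$, with $j$ near, such that the submatrix on $1,3,j,l$ has nonzero Pfaffian. If all vertices other than $1,3$ are near, this holds because $B$ is not planar. Otherwise, by connectedness, some near vertex $j$ is adjacent to a vertex $l\neq1,3$ that is not near, and the Pfaffian is $\pm b_{13}b_{jl}$. So we may assume that $n=4$, that $\Pf B\neq0$, and that $2$ is near.

Let $K$ be the closure of $[B]$. Its matrices have entries in $[-2,2]$, and $|\Pf|$ is a nonzero constant on $K$. The set $K$ is invariant under mutations and relabelings. By Lemma~\ref{flow}(a) it is invariant under the flow of any pair with aperiodic weight. Let $Z$ be the set of matrices in $K$ with
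$$
b_{12}=0,\qquad b_{23}\neq0,\qquad |b_{13}|\text{ aperiodic}.
$$
The flow of the pair formed by $1$ and $3$ moves the vector $(b_{12},b_{32})$, if it is nonzero, around the origin. Applying it to $B$ shows that $Z$ is not empty. Applying it to a matrix in $Z$ makes $b_{12}$ pass through $0$ and change sign. Hence:
\begin{quote}
$(*)$ Every matrix in $Z$ is a limit of matrices in $K$ with $b_{12}>0$ aperiodic, and also a limit of matrices in $K$ with $b_{21}>0$ aperiodic.
\end{quote}

{\bf Step 2: a family of compact sets.} Fix a matrix in $Z$, and put $p=(b_{13},b_{23})$ and $p'=(b_{14},b_{24})$. Its Pfaffian is $-\det(p,p')$, so $p$ and $p'$ are linearly independent. For $t\in\R$, let $Y_t$ be the set of all $c$ such that the skew-symmetric matrix with
$$
b_{12}=0,\qquad(b_{13},b_{23})=R_tp,\qquad(b_{14},b_{24})=R_tp',\qquad b_{34}=c
$$
lies in $K$. The set $Y_t$ is compact. It is not empty, by $(*)$, Lemma~\ref{flow}(c) and the compactness of $K$.

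Let $\beta\in(0,\pi)$ be the counterclockwise angle from the line $\R p$ to the line $\R p'$. Choose an open interval $I$ of times for which the argument of $R_tp$ lies in the nonempty set $(-\frac\pi2,0)\cap(-\beta,\frac\pi2-\beta)$. For $t\in I$ we have $R_tp\in P$, while $R_tp'$ lies in the open first or third quadrant. Let $x(t)$ and $x'(t)$ be the first coordinates of these two vectors. Both $x$ and $xx'$ are nonconstant analytic functions, and $0<x\leq2$ on $I$. So there are $s<t$ in $I$ such that $x(s)$ and $x(t)$ are aperiodic and
$$
\delta=x(s)x'(s)-x(t)x'(t)\neq0.
$$
The matrices corresponding to the elements of $Y_s$ and $Y_t$ lie in $Z$.

{\bf Step 3: forward and back.} Let $c\in Y_s$. Approximate the corresponding matrix as in $(*)$ with $b_{12}>0$, and apply the flow of $(1,2)$ for time $t-s$. By Lemma~\ref{flow}(c), for close approximations the vector $(b_{13},b_{23})$ stays in $P$ and $(b_{14},b_{24})$ stays outside $P$. By Lemma~\ref{flow}(b), the quantity $b_{34}+b_{13}b_{14}$ is conserved. In the limit we get $c+\delta\in Y_t$.

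Now let $c\in Y_t$. Approximate the corresponding matrix as in $(*)$ with $b_{21}>0$, and apply the flow of $(2,1)$ for time $t-s$. This flow acts on the vectors $(b_{23},b_{13})$ and $(b_{24},b_{14})$, whose coordinates are exchanged. In the limit it therefore rotates $R_tp$ and $R_tp'$ counterclockwise, back to $R_sp$ and $R_sp'$. The vector $(b_{23},b_{13})$ stays in the second quadrant, and $(b_{24},b_{14})$ stays in the first or third. Neither meets $P$, so $b_{34}$ is conserved by Lemma~\ref{flow}(b). In the limit we get $c\in Y_s$.

Thus $Y_s+\delta\subseteq Y_s$. This is impossible for a nonempty compact set.
\end{proof}

\begin{lemma}\label{congruent}
Let $B$ be planar with $0<b_{12}<2$. Then $q_{B(t)}$ is obtained from $q_B$ by a linear substitution of determinant $\pm1$.
\end{lemma}
\begin{proof}
The form $x_1^2+x_2^2\pm b_{12}x_1x_2$ is positive definite. Completing squares, we see that $q_B$ is equivalent, by a substitution of determinant $1$, to the sum of this form and
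$$
q_B^\flat(x_3,\dots,x_n)=\min_{x_1,x_2}q_B(x).
$$
It suffices to show that $q^\flat_{B(t)}$ and $q_B^\flat$ agree up to sign changes of the variables. This holds for $\sigma^kB$ in place of $B(t)$, by Lemma~\ref{planar}(a). If $b_{12}$ is aperiodic, it holds for $B(t)$ by Lemmas~\ref{flow}(a) and~\ref{planar}(c). In general, apply this to $\lambda B$ with $\lambda b_{12}$ aperiodic and let $\lambda\to1$.
\end{proof}

\begin{proposition}\label{necessary}
A connected $2$-bounded planar matrix $B$ with $n\geq3$ is semipositive.
\end{proposition}
\begin{proof}
We use induction on $n$.

{\bf Case 1: $n=3$.} The principal minors of $A(B)$ are $2$, $4-b_{ij}^2$ and $8-2C$, so we need $C\leq4$. This is known from \cite{CK}; here is a short proof, modeled on that of the classification of $3$-vertex graphs given in \cite{DO}. By Lemma~\ref{planar}, $C$ is constant on the closure of $[B]$. Choose a matrix in this closure whose weights $2\geq p\geq q\geq r$ have the largest sum. If $q=0$, then $C=p^2\leq4$. Otherwise the graph is an oriented triangle. For if not, then after at most one mutation at a sink or source there is a path $i\to k\to j$ with $b_{ij}\geq0$, and $\mu_k$ increases the sum. One of the mutations of the oriented triangle replaces $r$ by $|pq-r|$, so $pq\leq2r$. As a function of $r$, the number $C$ increases on $[pq/2,q]$. Hence
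$$
C\leq p^2+(2-p)q^2\leq p^2(3-p)\leq4.
$$

{\bf Case 2: $n\geq4$.} Apply Lemma~\ref{three} to three vertices spanning a connected subgraph. After mutating and relabeling, $b_{12}$ is $0$, $2$ or aperiodic. In each case we can obtain two parallel vectors.
\begin{itemize}
\item If $b_{12}=0$, then $v_1$ and $v_2$ are parallel.
\item If $b_{12}=2$, then Lemma~\ref{large} gives $b_{1j}=-b_{2j}$ for all $j\geq3$. So these $v_j$ are multiples of $v_1+v_2$, and $v_3$ and $v_4$ are parallel.
\item If $b_{12}$ is aperiodic, replace $B$ by some $B(t)$ with $b_{13}=0$. This matrix is connected and planar. It is $2$-bounded by Lemma~\ref{flow}(a), and by Lemma~\ref{congruent} it is semipositive only if $B$ is.
\end{itemize}
Mutating at one of the two parallel vectors if necessary, we may assume that they have the same direction. Merge them as in Lemma~\ref{planar}(b). The matrix $\overline B$ is connected and bounded, and has size $n-1\geq3$. It is $2$-bounded by Corollary~\ref{two}, hence semipositive by induction. So $B$ is semipositive.
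\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{two} shows that (1) implies (2), and Proposition~\ref{sufficient} shows that (3) implies (1). Assume (2). By Proposition~\ref{symm}, $B$ is skew-symmetrizable, and $S(B)$ is connected and $2$-bounded. If no weight in its class is aperiodic, it is mutation-finite by Lemma~\ref{field}. Otherwise it is planar by Proposition~\ref{rank} and the invariance of the rank, and semipositive by Proposition~\ref{necessary}.
\end{proof}

\section{Closures of infinite mutation classes}
\begin{proof}[Proof of Theorem~\ref{closure}]
Let $K$ be the closure of $[B]$. Proposition~\ref{sufficient} gives one inclusion and the upper bound for the weights. Note that $n\geq3$ and $M(B)>0$.

{\bf Step 1:} {\em The set $Y$ of matrices in $K$ all of whose weights are aperiodic is dense in $K$.}

Let $B'\in K$ be connected with an aperiodic weight, say $b'_{12}>0$. The flow of $(1,2)$ stays in $K$, and each entry of $B'(t)$ is analytic on some interval $(0,\varepsilon)$. So each weight is either constant on $[0,\varepsilon)$, or aperiodic for all but countably many $t$ in this interval. The entries $b'_{1j}$ and $b'_{2j}$ with $j\geq3$ are not constant, because $p_j\neq0$ in a connected planar matrix. Thus an arbitrarily short flow makes all weights at the vertices $1$ and $2$ aperiodic, while aperiodic weights stay aperiodic. Repeating this with the pairs $\{1,3\},\dots,\{1,n\}$ shows that $B'\in\overline Y$.

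A mutation of a matrix in $Y$ is connected and has an aperiodic weight, so it lies in $\overline Y$. Hence $\overline Y$ is invariant under mutations and relabelings. By Lemma~\ref{field} and the previous paragraph it meets $[B]$. Therefore $\overline Y=K$.

{\bf Step 2:} {\em The set $K$ is invariant under the following moves:}
\begin{enumerate}
\item[(i)] mutations and relabelings;
\item[(ii)] the flow of any pair with $0<b_{ij}<2$;
\item[(iii)] if $v_i=u\cos\gamma$ and $v_j=u\sin\gamma$ with $0\leq\gamma\leq\pi/2$, replacing $\gamma$ by any $\gamma'\in[0,\pi/2]$.
\end{enumerate}
For (i) this is clear, and for (ii) it follows from Step~1 by continuity. For (iii), approximate the given matrix by $B_\nu\in Y$. After passing to a subsequence and relabeling, we may assume $(i,j)=(1,2)$ and $b_{12}>0$ in every $B_\nu$. Apply the flow of $(1,2)$ for time $\gamma-\gamma'$. For $l\geq3$, Lemma~\ref{flow}(c) shows that in the limit $p_l$ turns from $\det(u,v_l)(\cos\gamma,\sin\gamma)$ to $\det(u,v_l)(\cos\gamma',\sin\gamma')$, as required.

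It remains to see that the change in $b_{lm}$ tends to $0$ for $l,m\geq3$. By Lemma~\ref{flow}(b), its derivative along the flow is at most $2\rho_l\rho_m$ in absolute value, and vanishes when neither $p_l$ nor $p_m$ is in $P$. If $p_l$ or $p_m$ tends to $0$, then $\rho_l\rho_m\to0$. Otherwise, at all intermediate times the limits of $p_l$ and $p_m$ lie in the open first or third quadrant, so the time spent in $P$ tends to $0$.

{\bf Step 3:} {\em Normal forms.}

The moves are reversible. By Lemmas~\ref{planar} and~\ref{congruent} they preserve semipositivity, $M$ and $\rk A$. Start with any nonzero semipositive planar matrix. If two nonzero vectors are parallel, then (i) and (iii) make one of them zero. If there are at least three nonzero vectors and some weight lies in $(0,2)$, then (ii) makes two of them parallel without changing the number of nonzero vectors.

When neither step applies, either two nonzero vectors remain, or all weights between nonzero vectors equal $2$. If in the latter case at least three remain, Lemma~\ref{large} shows that there are exactly three and that they form an oriented triangle. So, apart from isolated vertices, we reach one of the following:
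\begin{itemize}
\item a single arrow of weight $\sqrt M$, where $\rk A=n$ if $M<4$ and $\rk A=n-1$ if $M=4$;
\item the oriented triangle with weights $2,2,2$, where $M=4$ and $\rk A=n-2$.
\end{itemize}
The normal form is determined by $M$ and $\rk A$. By Step~2, $K$ therefore contains all semipositive planar matrices with the same $M$ and $\rk A$ as $B$.

This settles the description of $K$ unless $\rk A(B)=n-1$. In that case $K$ contains the oriented triangles with weights $2,w,w$ for $0<w<2$, together with $n-3$ isolated vertices. Indeed, the form of such a triangle is $(x_1-x_2+\frac w2x_3)^2+(1-\frac{w^2}4)x_3^2$. Letting $w\to2$ we find the second normal form in $K$, and with it all semipositive planar matrices with $\rk A=n-2$.

Finally, each normal form has a weight equal to $\sqrt M$. This gives the supremum.
\end{proof}

\section{Conclusion}
We have shown that the only connected bounded exchange matrices besides the mutation-finite ones are, up to diagonal conjugation, the semipositive planar matrices. For integer matrices, Theorem~\ref{main} removes the hypothesis of skew-symmetrizability from the known classification.

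\begin{corollary}
Every mutation-finite totally sign-skew-symmetric integer matrix is skew-symmetrizable. So the classification in \cite{FeST1,FeST2} covers all cluster algebras of finite mutation type, in the original generality of \cite{FZ1}.
\end{corollary}

Combining Theorem~\ref{main} with \S\ref{finite} also gives a rigidity statement.
\begin{corollary}
A connected exchange matrix of rank greater than $2$ is bounded if and only if it is mutation-finite. For each $n\geq5$, only finitely many connected real skew-symmetric $n\times n$ matrices of rank greater than $2$ are bounded.
\end{corollary}
The graph ${\bf X}_6$ has a subgraph on four vertices with Pfaffian $\pm2$. Hence ${\bf X}_6$ and ${\bf X}_7$ are isolated points of the set of bounded real skew-symmetric matrices, and every connected bounded exchange matrix containing one of them is mutation-finite.

The proof of Proposition~\ref{rank} uses compactness, and it leaves a quantitative question open.
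\begin{problem}
Let $B$ be an unbounded connected skew-symmetric matrix with algebraic entries. How many mutations, in terms of the size of $B$ and the degrees and heights of its entries, are needed to produce a weight greater than $2$?
\end{problem}

\end{document}
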